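\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rema}[theorem]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{\bfseries Growth exponent and jamming coverage in random sequential adsorption of needles and thin particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Randomly oriented unit segments fall on the plane one after another, and a segment is kept if it meets none of those kept before. Tarjus and Viot predicted in 1991 that the density at time $t$ grows like $t^{\sqrt2-1}$, while earlier work had suggested the exponents $1/3$ and $0.38$. We prove the lower bound $t^{\sqrt2-1-o(1)}$, which rules out both earlier values. For convex particles of large aspect ratio $\alpha$ we show that the jamming coverage is at least $\alpha^{-(3-2\sqrt2)-o(1)}$. This disproves the predicted law $\alpha^{-1/(1+2\sqrt2)}$. Our upper bound for the density is of order $t^{1/2}$, so the upper half of the Tarjus--Viot prediction remains open.
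\end{abstract}

\section{Introduction and model}

\subsection{General introduction}

Random sequential adsorption is the standard model for the irreversible deposition of particles on a surface. Particles arrive at random positions, those that would overlap a deposited particle are discarded, and the others never move again. The model goes back to R\'enyi's parking problem \cite{R58}. Its physical applications are surveyed in \cite{E93,TTVV00}, and the case of elongated particles in \cite{LT19}. Laws of large numbers and central limit theorems in growing windows were proved in \cite{P01,PY02,SPY07}. These theorems do not say how the limiting density depends on time or on the shape of the particles.

We consider two questions of this kind in the plane. The first concerns \emph{needles}, that is, unit segments with uniformly distributed directions. Needles have no area, and one asks how fast their density grows as $t\to\infty$. Sherwood \cite{S90} proposed the order $t^{1/3}$. The simulations of Ziff and Vigil \cite{ZV90} gave an exponent of about $0.38$ and a fractal dimension of about $1.8$ for the deposit. Tarjus and Viot \cite{TV91} then replaced the late stage of the process by a fragmentation model and derived the order $t^{\sqrt2-1}$.

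The second question concerns particles of positive area, such as rectangles or ellipses, with a large aspect ratio $\alpha$. The fraction of the plane that they finally cover is the \emph{jamming coverage}. Viot, Tarjus, Ricci and Talbot \cite{VTRT92} predicted that it decays like $\alpha^{-1/(1+2\sqrt2)}$.

All of these predictions rest on simulations or heuristic arguments, and we know of no rigorous result on the exponents. In this paper we prove the lower bound in the prediction of \cite{TV91} for the actual adsorption process. The estimate is uniform in the thickness of the particles, and it implies that the prediction of \cite{VTRT92} is false. We do not prove the matching upper bound for needles.

The rest of this section defines the model and explains how it differs from the fragmentation model. Section~2 collects preliminaries, Section~3 states the results, and Section~4 contains the proofs.

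\subsection{A model for needles and thin particles}

Let $I=[-\frac12,\frac12]\times\{0\}$ and $\delta\in[0,1]$. A \emph{grain of thickness $\delta$} is a compact convex set $K=-K\subseteq\R^2$ which meets the line $\R\times\{\delta/2\}$ and satisfies
\[
I\subseteq K\subseteq[-\tfrac12,\tfrac12]\times[-\tfrac\delta2,\tfrac\delta2].
\]
For $\delta=0$ this is the needle $I$. For $\delta>0$ we call $\alpha=1/\delta$ the aspect ratio. Examples are rectangles, ellipses and rectangles with semicircular ends. By convexity, the area of a grain satisfies $|K|\ge\delta/2$.

Let $\eta$ be a Poisson process on $\R^2\times(-\frac\pi2,\frac\pi2]\times(0,\infty)$ with intensity measure $\pi^{-1}\,\mathrm{d}\xi\,\mathrm{d}\theta\,\mathrm{d}t$. A point $z=(\xi,\theta,t)$ of $\eta$ is an \emph{arrival} with centre $\xi$ and time $t$. Its \emph{particle} and its \emph{spine} are
\[
K(z)=\xi+R_\theta K\qquad\text{and}\qquad S(z)=\xi+R_\theta I,
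\]
where $R_\theta$ is the rotation by $\theta$. An arrival is \emph{accepted} if its particle is disjoint from the particles of all earlier accepted arrivals.

This rule is well defined for the following standard reason. Consider sequences of $m$ arrivals with decreasing times in $(0,t]$ in which the first particle meets a given particle and each later one meets its predecessor. Intersecting particles have centres at distance at most $2$. By the multivariate Mecke equation \cite[Theorem 4.4]{LP18}, the expected number of such sequences is at most $(4\pi t)^m/m!$. Hence the status of each arrival almost surely depends on only finitely many others.

The accepted particles form a stationary and isotropic process. Let $n_K(t)$ be the expected number of accepted arrivals with time at most $t$ and centre in a fixed unit square. For $\delta>0$ the jamming coverage is
\[
\Theta_K=|K|\lim_{t\to\infty}n_K(t).
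\]
We use only two properties of the particles. Distinct accepted arrivals have disjoint spines, and two particles are disjoint if their spines are at distance greater than $\delta$.

\subsection{Comparison to the fragmentation model}\label{sec:comparison}

The heuristic of \cite{TV91} can be described as follows. The gap between two nearly parallel needles is regarded as a trapezoid whose ends have widths $h_0$ and $h_1$. A new needle enters at a rate proportional to $h_0h_1$ and spans the whole trapezoid. It leaves two trapezoids with widths $(Uh_0,Vh_1)$ and $((1-U)h_0,(1-V)h_1)$, where $U$ and $V$ are independent and uniform on $[0,1]$. The sum of $(h_0h_1)^p$ over all trapezoids is conserved in mean exactly when $2/(1+p)^2=1$, that is, when $p$ equals
\[
p_*=\sqrt2-1.
\]

The adsorption process does not have this structure. Its gaps are not closed, since needles never touch. Needles can be shifted along their own direction, so they do not span the gaps exactly. A needle in one gap can also pass the tip of its neighbour and block other gaps. Shifts that are negligible for one splitting need not be negligible after many, because the ratio $h_0/h_1$ can degenerate and adjacent gaps can have very different sizes.

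We deal with these effects in three steps. First, eight early particles form, with positive probability, a frame that restricts all later shifts inside it. Second, we follow only gaps whose two widths return to a common scale after every $k$ splittings. Third, after every $k$ splittings we discard the two outermost gaps, which protects the others from needles of all earlier scales. For large $k$ and a tight frame, the exponent lost in these steps is arbitrarily small. Selecting descendants in blocks of generations is a familiar device for branching random walks; see \cite{B77}.

\section{Preliminaries}

\subsection{Coordinates for spines}

A non-vertical spine lies on the graph of an affine function $f$, which we call its \emph{line}. We describe the spine by $(a,u,v)$, where $u=f(0)$, $v=f(1)$ and $\frac12+a$ is the abscissa of its centre. Then
\[
\xi=\big(\tfrac12+a,\;u+(v-u)(\tfrac12+a)\big),\qquad \theta=\arctan(v-u).
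\]
Computing the Jacobian, we see that the intensity of arrivals per unit time is
\begin{equation}\label{eq:intensity}
\frac{\mathrm{d}a\,\mathrm{d}u\,\mathrm{d}v}{\pi\,(1+(v-u)^2)}.
\end{equation}

For $0<\eps\le1/100$ put
\[
J=[2\eps,1-2\eps]\qquad\text{and}\qquad X=[-2\eps,1+2\eps].
\]
An affine function $g$ with values in $[0,w]$ on $J$ has slope at most $w/(1-4\eps)$ in absolute value. Therefore
\begin{equation}\label{eq:extrapolation}
0\le g\le w\ \text{ on }J\qquad\Longrightarrow\qquad g\ge-5\eps w\ \text{ on }X.
\end{equation}

\subsection{First arrivals and products of uniform variables}

Let $(\mathcal F_t)_{t\ge0}$ be the filtration generated by the arrivals up to time $t$. We use the strong Markov property of $\eta$ in the following form. Let $\tau$ be a stopping time, and let $O$ be an $\mathcal F_\tau$-measurable set of spines whose intensity per unit time is $\Lambda\in(0,\infty)$. On $\{\tau<\infty\}$ and given $\mathcal F_\tau$, the waiting time for the first arrival in $O$ after $\tau$ is exponential with rate $\Lambda$. The spine of this arrival is independent of the waiting time, and its law is the normalised intensity on $O$.

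The exponent $p_*$ enters the proof only through the next lemma.

\begin{lemma}\label{lemma:products}
Let $0<p<p_*$, and let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$. There are an integer $k\ge2$ and numbers $\lambda\in(0,\frac13]$, $\vartheta\in(0,\frac14]$ and $b>0$ such that
\begin{equation}\label{eq:b}
\p\big(hU_1\cdots U_k\in[\lambda,e\lambda]\text{ and }U_1,\dots,U_k\in[\vartheta,1-\vartheta]\big)\ge b
\quad\text{for all }h\in[1,e],
\end{equation}
and
\begin{equation}\label{eq:growth}
\tfrac12(2^k-2)\,b^2\ge\lambda^{-2p}.
\end{equation}
\end{lemma}

\begin{proof}
For $k\ge2$ put
\[
L=\frac{k}{\sqrt2},\qquad \lambda=e^{-L},\qquad
b=\frac{(L-1)^{k-1}e^{-L-1}}{2\,(k-1)!},\qquad
\vartheta=\min\Big\{\frac{b}{2k},\frac14\Big\}.
\]
The variable $-\log(U_1\cdots U_k)$ has density $s^{k-1}e^{-s}/(k-1)!$ on $(0,\infty)$. The condition $hU_1\cdots U_k\in[\lambda,e\lambda]$ says that it lies in $[L+\log h-1,L+\log h]$, a unit interval contained in $[L-1,L+1]$. This has probability at least $2b$. The probability that some $U_i$ with $i\le k$ lies outside $[\vartheta,1-\vartheta]$ is at most $2k\vartheta\le b$. This proves \eqref{eq:b}.

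By Stirling's formula, $\log b=k-\frac k2\log2-L+O(\log k)$. Hence
\[
\log\big(\tfrac12(2^k-2)b^2\big)=2k-2L+O(\log k)=2p_*L+O(\log k).
\]
For large $k$ this exceeds $2pL$, which is \eqref{eq:growth}, and also $\lambda\le\frac13$.
\end{proof}

\section{Main results}

The first theorem treats needles and thin particles together. For $\delta=0$ we read $\delta^{-2}$ as $\infty$.

\begin{theorem}\label{thm:density}
Let $0<p<\sqrt2-1$. There are constants $c,\delta_0>0$, depending only on $p$, such that
\[
c\,\min\{t,\delta^{-2}\}^{p}\le n_K(t)\le110\sqrt t
\]
for every grain $K$ of thickness $\delta\le\delta_0$ and all $t\ge1$. In particular, the density of needles satisfies
\[
\sqrt2-1\le\liminf_{t\to\infty}\frac{\log n_I(t)}{\log t}
\le\limsup_{t\to\infty}\frac{\log n_I(t)}{\log t}\le\frac12 .
\]
\end{theorem}

Since $\sqrt2-1=0.414\ldots$, neither $1/3$ nor $0.38$ is the asymptotic exponent. Letting $t\to\infty$ for a fixed $\delta>0$ gives a bound on the jamming coverage.

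\begin{theorem}\label{thm:jamming}
Let $\beta>3-2\sqrt2$. There are constants $c,\alpha_0>0$, depending only on $\beta$, such that every grain $K$ of aspect ratio $\alpha\ge\alpha_0$ satisfies
\[
\Theta_K\ge c\,\alpha^{-\beta}.
\]
\end{theorem}

We have $3-2\sqrt2=0.171\ldots$ and $1/(1+2\sqrt2)=0.261\ldots$. Thus $\alpha^{1/(1+2\sqrt2)}\Theta_K$ tends to infinity at a polynomial rate, uniformly over the shape of the grain. The law predicted in \cite{VTRT92} therefore fails for rectangles, for ellipses and for every other family of grains.

The same construction also bounds the size of the final deposit of needles.

\begin{theorem}\label{thm:deposit}
Let $Z$ be the union of all accepted needles, and let $\beta>3-2\sqrt2$. There is a constant $c>0$ such that
\[
\p\big(\operatorname{dist}(0,Z)\le r\big)\ge c\,r^{\beta}\qquad\text{for all }r\in(0,1].
\]
\end{theorem}

The probability on the left is the area fraction of the $r$-neighbourhood of $Z$. If a fractal dimension $D$ is defined by a law $r^{2-D+o(1)}$ for this fraction, then $D\ge2\sqrt2-1=1.828\ldots$.

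\begin{rema}
The lower bounds come from rare local configurations, and their constants are extremely small. They determine which laws are possible asymptotically, but they do not conflict with smaller effective exponents at the times and aspect ratios reached in simulations. Whether $n_I(t)\le t^{\sqrt2-1+o(1)}$, and whether the exponent $3-2\sqrt2$ is optimal, are not decided here.
\end{rema}

\section{Proofs}

Fix $p\in(0,p_*)$ and take $k,\lambda,\vartheta,b$ from Lemma~\ref{lemma:products}. For $\eps>0$ put
\[
H=\eps^4,\qquad \kappa=5e\eps\vartheta^{-k},\qquad
q=\frac{1-e^{-1/\eps}}{(1+\eps)(1+4\eps)(1+2\kappa)^2}.
\]
Since $q\to1$ as $\eps\to0$, we can fix $\eps\le1/100$ so that
\begin{equation}\label{eq:eps}
14e\eps\le\lambda\vartheta^{k+1}\qquad\text{and}\qquad q^k\ge\tfrac12 .
\end{equation}
In particular $\kappa\le1$. We further set
\[
r_n=H\lambda^n\quad(n\ge-1),\qquad \delta_0=\tfrac18\vartheta^{k+1}H .
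\]
All these quantities depend only on $p$. In Sections~\ref{sec:frame}--\ref{sec:lower}, $K$ is a grain of thickness $\delta\le\delta_0$.

\subsection{Construction of the frame}\label{sec:frame}

Consider the following eight unit segments:
\begin{align*}
&\text{two \emph{walls},} &&\{-\eps-3\eps^2\}\times[-\tfrac12,\tfrac12]\ \text{ and }\ \{1+\eps+3\eps^2\}\times[-\tfrac12,\tfrac12],\\
&\text{two \emph{left guards},} &&[-\eps-2\eps^2,\,1-\eps-2\eps^2]\times\{\pm3H\},\\
&\text{two \emph{right guards},} &&[\eps+2\eps^2,\,1+\eps+2\eps^2]\times\{\pm2H\},\\
&\text{two \emph{seeds},} &&[0,1]\times\{\pm H\}.
\end{align*}
Their mutual distances are at least $H$. Let $E$ be the event that exactly eight arrivals have time at most $1$ and centre in the disc of radius $5$ about the origin, and that for each segment above, one of these arrivals has a spine whose endpoints are within $H/10$ of the endpoints of that segment. The event $E$ belongs to $\mathcal F_1$, does not depend on $K$, and has positive probability.

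On $E$ the eight spines have mutual distances at least $4H/5>\delta$, and no other particle arriving by time $1$ meets their particles. So all eight are accepted. From now on we work on $E$, and the words wall, guard and seed refer to these eight spines.

Define the rectangle
\[
Q=[-\eps-\eps^2,\,1+\eps+\eps^2]\times[-\tfrac32H,\tfrac32H].
\]
An arrival is called \emph{inner} if it is accepted and its spine meets $Q$. The seeds are inner. The walls and guards do not meet $Q$, so every inner spine is disjoint from them.

\begin{lemma}\label{lemma:confinement}
An inner spine is not vertical, and its projection to the first axis contains $J$ and is contained in $X$. Its line $f$ and its coordinate $a$ satisfy
\[
|f|\le4H\ \text{ on }J\qquad\text{and}\qquad|a|\le\eps+4\eps^2 .
\]
\end{lemma}

\begin{proof}
Let $S$ be the spine and let $(x_0,y_0)\in S\cap Q$. Use the left guards if $x_0\le\frac12$, and the right guards otherwise. The projection of each chosen guard contains both $J$ and $[x_0-\eps^2/2,x_0+\eps^2/2]$. One of the guards lies at heights in $[1.9H,3.1H]$, and the other at heights in $[-3.1H,-1.9H]$.

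The spine contains a segment of length $\frac12$ starting at $(x_0,y_0)$. Suppose that $S$ is vertical or has slope greater than $10\eps^2$ in absolute value. Along this segment the height then changes by $5H$ before the abscissa changes by $\eps^2/2$. Since $|y_0|\le\frac32H$, the segment crosses a guard, which is impossible. So the slope is at most $10\eps^2$ in absolute value.

It follows that $S$ lies in $\R\times[-\frac14,\frac14]$ and that its projection has length at least $1-50\eps^4$. As $S$ does not meet the walls, this projection is contained in
\[
[-\eps-3\eps^2-H/10,\;1+\eps+3\eps^2+H/10]\subseteq X.
\]
Hence $|a|\le\eps+3\eps^2+H/10+25\eps^4\le\eps+4\eps^2$. Since $|a|+25\eps^4\le2\eps$, the projection contains $J$.

Finally, the projections of $S$ and of the two guards intersect in an interval that contains $x_0$ and $J$. The spine lies between the guards at $x_0$, and therefore on this whole interval. This gives $|f|\le4H$ on $J$.
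\end{proof}

Distinct inner arrivals have disjoint spines, and all these spines extend over $J$. Consequently,
\begin{equation}\label{eq:order}
\text{their lines $f$ and $g$ satisfy either $f<g$ on $J$ or $f>g$ on $J$.}
\end{equation}

\subsection{Construction of nested cells}

A \emph{cell} is a pair $C=(f^-,f^+)$ of affine functions whose \emph{widths} $h_0=f^+(0)-f^-(0)$ and $h_1=f^+(1)-f^-(1)$ are positive. Relative to $C$, a spine with line $f$ has the coordinates $(a,U,V)$, where
\[
U=\frac{f(0)-f^-(0)}{h_0},\qquad V=\frac{f(1)-f^-(1)}{h_1}.
\]
We define two sets of spines,
\[
O(C)=\big\{|a|\le\eps+4\eps^2,\ U,V\in[-\kappa,1+\kappa]\big\},\qquad
G(C)=\big\{|a|\le\eps,\ U,V\in[\vartheta,1-\vartheta]\big\}.
\]
The first set will contain every spine that can be accepted inside the cell. The second will consist of spines that are accepted whenever the cell is still empty.

Let $N\ge0$ be an integer. A word $w\in\{-,+\}^{kN}$ is \emph{admissible} if each of its $N$ consecutive blocks of length $k$ contains both letters. There are $(2^k-2)^N$ admissible words. For each of them we define cells $C_j=(f_j^-,f_j^+)$ and stopping times $\tau_j$ as follows.

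Let $\tau_0=1$, and let $f_0^-$ and $f_0^+$ be the lines of the lower and the upper seed. On $X$ these lines differ from $-H$ and $H$ by at most $H/5$. In particular, the widths of $C_0$ lie in $[r_0,er_0]$.

Suppose that the first $j<kN$ steps have succeeded, and put $n=\lfloor j/k\rfloor$. Let $\tau_{j+1}$ be the time of the first arrival after $\tau_j$ with spine in $O(C_j)$, and let $f$ be its line. Put
\[
C_{j+1}=\begin{cases}(f_j^-,f)&\text{if }w_{j+1}=-,\\ (f,f_j^+)&\text{if }w_{j+1}=+.\end{cases}
\]
Step $j+1$ \emph{succeeds} if
\begin{enumerate}[label=(S\arabic*)]
\item the spine of this arrival belongs to $G(C_j)$;
\item $\tau_{j+1}-\tau_j\le s_n$, where $s_n=2\eps^{-2}\vartheta^{-2k}r_n^{-2}$;
\item in the case $j+1=(n+1)k$, both widths of $C_{j+1}$ lie in $[r_{n+1},er_{n+1}]$.
\end{enumerate}
The construction stops at the first failure. The word is \emph{successful} if $E$ occurs and all $kN$ steps succeed. This definition involves only the Poisson process. That the selected arrivals are accepted is proved in Lemma~\ref{lemma:acceptance}.

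A successful step multiplies each width by a factor in $[\vartheta,1-\vartheta]$. So if the first $j$ steps succeed and $n=\lfloor j/k\rfloor$, then
\begin{equation}\label{eq:widths}
\text{both widths of $C_j$ lie in }[\vartheta^kr_n,\,er_n].
\end{equation}
Put
\[
\gamma_n=5e\eps\,r_{n-1},\qquad d_n=\tfrac12\vartheta^{k+1}r_n .
\]
Let $f$ be the line of a spine in $G(C_j)$. At $0$ and $1$, the functions $f-f_j^-$ and $f_j^+-f$ take values in $[\vartheta^{k+1}r_n,er_n]$. On $X$ they are therefore at least $\vartheta^{k+1}r_n-2e\eps r_n$. By \eqref{eq:eps} we have $\gamma_n+2e\eps r_n\le7e\eps r_n/\lambda\le d_n$, and so
\begin{equation}\label{eq:margin}
f_j^-+\gamma_n+d_n\;\le\; f\;\le\; f_j^+-\gamma_n-d_n\qquad\text{on }X.
\end{equation}
In particular, on all of $X$ the lower boundaries increase with $j$, the upper boundaries decrease, and each lower boundary lies below each upper boundary.

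\begin{lemma}\label{lemma:acceptance}
Assume $\delta\le\delta_0\lambda^N$, and let $w\in\{-,+\}^{kN}$ be admissible. Suppose that $E$ occurs and that the first $j$ steps succeed. With $n=\lfloor j/k\rfloor$, the following statements hold.
\begin{enumerate}[label=\alph*)]
\item The boundaries of $C_0,\dots,C_j$ are lines of inner arrivals with times at most $\tau_j$.
\item No inner arrival with time at most $\tau_j$ has a line $g$ with $f_j^-<g<f_j^+$ on $J$.
\item Let $g$ be the line of an inner arrival with any time. If $g\le f_j^-$ on $J$, then $g\le f_j^-+\gamma_n$ on $X$. If $g\ge f_j^+$ on $J$, then $g\ge f_j^+-\gamma_n$ on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j$. For $j=0$, parts a) and b) follow from the definition of $E$.

\emph{Part c) for $j$, given a) for $j$ and c) for smaller indices.} The two statements are symmetric, so we assume $g\le f_j^-$ on $J$.

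If $n=0$, Lemma~\ref{lemma:confinement} gives $0\le f_j^--g\le8H\le er_{-1}$ on $J$, because $\lambda\le\frac13$. The claim follows from \eqref{eq:extrapolation}.

Let $n\ge1$ and put $m=(n-1)k$. By \eqref{eq:order}, either $g\ge f_m^-$ on $J$ or $g\le f_m^-$ on $J$. In the first case,
\[
0\le f_j^--g\le f_m^+-f_m^-\le er_{n-1}\qquad\text{on }J,
\]
and \eqref{eq:extrapolation} again gives the claim. In the second case, c) for the index $m$ gives $g\le f_m^-+\gamma_{n-1}$ on $X$. As $w$ is admissible, one of the steps $m+1,\dots,m+k$ replaces the lower boundary. By \eqref{eq:margin}, this step raises it by at least $\gamma_{n-1}$ on $X$. Since $m+k\le j$, we even obtain $g\le f_j^-$ on $X$.

\emph{Parts a) and b) for $j+1$, given all three parts for $j$.} Suppose that step $j+1$ succeeds. Let $z$ be the arrival at time $\tau_{j+1}$, and let $f$ be its line.

We first show that every inner spine whose line $g$ satisfies $f_j^-<g<f_j^+$ on $J$ belongs to $O(C_j)$. The bound on $a$ is given by Lemma~\ref{lemma:confinement}. The functions $g-f_j^-$ and $f_j^+-g$ take values in $[0,er_n]$ on $J$. By \eqref{eq:extrapolation}, their values at $0$ and $1$ are at least $-5e\eps r_n=-\kappa\vartheta^kr_n$. Together with \eqref{eq:widths}, this gives $U,V\in[-\kappa,1+\kappa]$.

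By b) and the definition of $\tau_{j+1}$, no such spine arrives before $\tau_{j+1}$. In view of \eqref{eq:order}, the line $g$ of every inner arrival earlier than $z$ thus satisfies
\begin{equation}\label{eq:outside}
g\le f_j^-\ \text{ on }J\qquad\text{or}\qquad g\ge f_j^+\ \text{ on }J.
\end{equation}

Now let $z'$ be any accepted arrival earlier than $z$. We claim that $S(z)$ and $S(z')$ are at distance greater than $\delta$. The projection of $S(z)$ lies in $[-\eps,1+\eps]$, and $|f|\le\frac65H$ on $X$ because $f$ lies between the lines of the seeds. Since $\delta\le H/8$, the closed $\delta$-neighbourhood of $S(z)$ is contained in $Q$. This proves the claim if $z'$ is not inner.

If $z'$ is inner with line $g$, then \eqref{eq:outside}, c) and \eqref{eq:margin} give $|f-g|\ge d_n$ on $X$. Suppose that points $(x,f(x))\in S(z)$ and $(x',g(x'))\in S(z')$ are at distance at most $\delta$. Then $x'\in X$ by Lemma~\ref{lemma:confinement}. The slope of $f$ is at most $1$ in absolute value, so $|f(x')-g(x')|\le2\delta$. This is impossible, because $\delta\le\delta_0\lambda^N=d_N/4\le d_n/4$.

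Hence $z$ is accepted. Its spine lies in $Q$, so it is inner, which proves a). Part b) follows from \eqref{eq:outside} and the fact that $f$ is a boundary of $C_{j+1}$.
\end{proof}

\subsection{Lower bounds}\label{sec:lower}

Let $M_N$ be the number of successful admissible words of length $kN$.

\begin{lemma}\label{lemma:mean}
For all $N\ge0$ we have $\E[M_N]\ge\p(E)\,\lambda^{-2pN}$.
\end{lemma}

\begin{proof}
Fix an admissible word and condition on $\mathcal F_{\tau_j}$, on the event that $E$ occurs and the first $j$ steps succeed. Let $h_0,h_1$ be the widths of $C_j$, and let $n=\lfloor j/k\rfloor$.

A spine in $O(C_j)$ has $|u|,|v|\le\frac65H+\kappa eH\le4H$, so $1\le1+(v-u)^2\le1+\eps$. By \eqref{eq:intensity}, the intensity on $O(C_j)$ in the coordinates $(a,U,V)$ therefore has a density between $h_0h_1/(\pi(1+\eps))$ and $h_0h_1/\pi$. By \eqref{eq:widths}, its total mass is at least
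\[
\frac{2\eps h_0h_1}{\pi(1+\eps)}\ge\frac12\,\eps\,\vartheta^{2k}r_n^2=\frac1{\eps s_n}.
\]
So (S2) has conditional probability at least $1-e^{-1/\eps}$.

In these coordinates, $O(C_j)$ has volume $2\eps(1+4\eps)(1+2\kappa)^2$. The spine and the waiting time are conditionally independent. Hence, for every Borel set $B\subseteq[\vartheta,1-\vartheta]^2$, the next selected arrival satisfies
\begin{equation}\label{eq:step}
\p\big(\text{(S1) and (S2) hold, and }(U,V)\in B\,\big|\,\mathcal F_{\tau_j}\big)\ge q\,|B|.
\end{equation}

Suppose that the first $n$ blocks have succeeded, and apply \eqref{eq:step} to the $k$ steps of the next block in turn. Restricted to the event that (S1) and (S2) hold in all these steps, the conditional law of the $k$ pairs $(U,V)$ is at least $q^k$ times Lebesgue measure on $[\vartheta,1-\vartheta]^{2k}$.

Each step multiplies the widths by $(U,V)$ or by $(1-U,1-V)$, according to its letter, and the reflection $s\mapsto1-s$ preserves Lebesgue measure on $[\vartheta,1-\vartheta]$. At the start of the block both widths lie in $[r_n,er_n]$. Applying \eqref{eq:b} to each of the two widths, we see that the whole block, including (S3), succeeds with conditional probability at least $q^kb^2\ge b^2/2$.

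Thus each admissible word is successful with probability at least $\p(E)(b^2/2)^N$. Summing over the $(2^k-2)^N$ admissible words and using \eqref{eq:growth} proves the lemma. No independence between different words is needed.
\end{proof}

To a successful word with final cell $(f^-,f^+)$ we assign the trapezoid
\[
T_w=\{(x,y):x\in J,\ f^-(x)<y<f^+(x)\}\subseteq[0,1]\times[-\tfrac12,\tfrac12].
\]
Suppose that two successful words of the same length first differ at position $j$. They have the same cell $C_{j-1}$ and select the same arrival in step $j$. From then on, the cells of one word lie below the line of this arrival and the cells of the other lie above it. Consequently, distinct successful words have disjoint trapezoids and distinct final lower boundaries.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:density}]
Put $A=1+2k\eps^{-2}\vartheta^{-2k}H^{-2}$. By (S2) and $\lambda\le\frac13$, a successful word of length $kN$ satisfies
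\[
\tau_{kN}\le1+k\sum_{n=0}^{N-1}s_n\le A\lambda^{-2N}.
\]
If $\delta\le\delta_0\lambda^N$, Lemma~\ref{lemma:acceptance} shows that the final lower boundaries of the successful words belong to $M_N$ distinct accepted arrivals. By Lemma~\ref{lemma:confinement}, their centres lie in the unit square $[0,1]\times[-\frac12,\frac12]$. Lemma~\ref{lemma:mean} therefore gives
\begin{equation}\label{eq:key}
n_K(A\lambda^{-2N})\ge\p(E)\,\lambda^{-2pN}\qquad\text{whenever }\delta\le\delta_0\lambda^N .
\end{equation}

Let $t\ge1$ and $\delta\le\delta_0$, and put $T=\min\{t,\delta^{-2}\}$ and $A'=\max\{A,\delta_0^{-2}\}$. If $T\ge A'$, let $N\ge0$ be the largest integer with $A'\lambda^{-2N}\le T$. Then $A\lambda^{-2N}\le t$ and $\delta\le\delta_0\lambda^N$, while $\lambda^{-2N}>\lambda^2T/A'$. So \eqref{eq:key} yields
\[
n_K(t)\ge\p(E)\,(\lambda^2/A')^p\,T^p .
\]
If $T<A'$, the same bound holds because $n_K(t)\ge n_K(1)\ge\p(E)$.
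\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jamming}]
Since $1-2p_*=3-2\sqrt2$, we can choose $p\in(0,p_*)$ with $1-2p\le\beta$. For $0<\delta\le\delta_0$, the lower bound just proved gives
\[
\Theta_K\ge\frac\delta2\,n_K(\delta^{-2})\ge\frac c2\,\delta^{1-2p}\ge\frac c2\,\alpha^{-\beta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deposit}]
Choose $p$ as in the previous proof. For $\delta=0$, Lemma~\ref{lemma:acceptance} applies to every $N$. The final cell of a successful word of length $kN$ has both widths in $[r_N,er_N]$. Its trapezoid thus has area at least $r_N/2$. It also lies within distance $er_N$ of the accepted needle on its lower boundary, since this needle extends over $J$. The trapezoids are disjoint subsets of a unit square. By stationarity and Lemma~\ref{lemma:mean},
\[
\p\big(\operatorname{dist}(0,Z)\le er_N\big)\ge\frac{r_N}2\,\E[M_N]\ge\frac{H\,\p(E)}2\,\lambda^{(1-2p)N}.
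\]
Given $r\in(0,1]$, take the smallest $N\ge0$ with $er_N\le r$. Then $\lambda^N\ge\lambda r$, and the theorem follows.
\end{proof}

\subsection{Upper bound}

The upper bound is the classical first moment estimate for the longest increasing chain among random points; see \cite{H72}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:density}]
Consider the arrivals with time at most $t$, centre in $[0,\frac13]\times[0,1]$ and $|\theta|\le\pi/4$. Let $Y$ be the number of them that are accepted. By stationarity and isotropy, $n_K(t)=6\,\E[Y]$.

The spine of such an arrival extends horizontally by at least $1/(2\sqrt2)>\frac13$ on each side of its centre. It therefore crosses the vertical lines through $0$ and $\frac13$, at heights $y_0,y_1\in[-1,2]$. As in \eqref{eq:intensity}, the intensity per unit time in the variables $y_0$, $y_1$ and the abscissa of the centre has density at most $3/\pi$. Hence the pairs $(y_0,y_1)$ form a Poisson process on $[-1,2]^2$ with intensity density at most $t$.

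Accepted spines are disjoint, so their pairs form a chain that is increasing in both coordinates. By the multivariate Mecke equation,
\[
\p(Y\ge m)\le t^m\Big(\frac{3^m}{m!}\Big)^2\le\Big(\frac{9e^2t}{m^2}\Big)^m .
\]
For $m\ge6e\sqrt t$ the right-hand side is at most $4^{-m}$. Summing over $m$ gives $\E[Y]\le6e\sqrt t+1$. For $t\ge1$ we conclude that $n_K(t)\le6(6e+1)\sqrt t\le110\sqrt t$.
\end{proof}

\end{document}
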